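\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ddt}{\frac{d}{dt}}

\title[Forchheimer Flows without Iteration]{Maximum Estimates for Generalized Forchheimer Flows without Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The pressure of a slightly compressible generalized Forchheimer flow solves a degenerate parabolic equation. For a time-dependent boundary flux, Hoang, Kieu and Phan bounded its $L^\infty$-norm for all time, for large time and at time infinity, by means of two De Giorgi iterations. We prove their theorem, under the same hypotheses and with smaller exponents, from a single truncation. The pressure is compared with a barrier that rises at constant speed. The rise acts as an absorption term, and Nash's inequality shows that the part of the pressure above the barrier vanishes in finite time. A separate short argument improves their finite-time interior dependence on the initial and boundary data from H\"older to Lipschitz.
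\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

When a fluid moves quickly through a porous medium, its velocity is no longer proportional to the pressure gradient, and Darcy's law gives way to Forchheimer's nonlinear laws. Aulisa, Bloshanskaya, Hoang and Ibragimov \cite{ABHI} reduced a general class of these laws, for slightly compressible fluids, to one degenerate parabolic equation for the pressure. Hoang and Ibragimov \cite{HI} developed its $L^2$-theory under the flux boundary condition, and Hoang, Kieu and Phan \cite{HKP} passed to stronger norms. The main estimate of \cite{HKP} is Theorem 3.4 there. It bounds the pressure, less its average, in $L^\infty$ up to the boundary, and the large-time gradient estimates and the asymptotic stability results of that paper rest on it.

The proof in \cite{HKP} runs De Giorgi's iteration \cite{DG} twice, once on the measures of level sets and once on the $L^2$-norms of truncations. It also needs a parabolic Sobolev embedding, a convergence lemma for recursions with several exponents, and the $L^2$-estimates of \cite{HI}. The sequels \cite{HK1,HK2} treat Dirichlet data and polynomials of any degree, again by iteration. For equations of $p$-Laplace type, other routes to $L^\infty$-smoothing go through logarithmic Sobolev inequalities \cite{BG} or integral inequalities for the truncations at all levels \cite{Porzio}; see \cite{CH} for an account.

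We give a proof with no iteration, no cut-off function and no space-time embedding. The equation is tested with
\[
v=(p-\text{barrier}-\lambda t)_+ .
\]
The barrier removes the boundary flux. The speed $\lambda$ adds the term $\lambda\norm{v}_{L^1}$ to the dissipation of $\norm{v}_{L^2}^2$. The dissipation then contains both quantities on the right-hand side of Nash's inequality, and the resulting ordinary differential inequality forces $v$ to vanish by a time $T$ that depends on $\lambda$. At that time $p$ exceeds the barrier by at most $\lambda T$, which is the estimate we want.

The ingredients are classical. The interpolation inequality is of the type introduced by Nash \cite{Nash}. Deducing extinction from it is the energy method for equations with strong absorption, see \cite{ADS} and, for a similar calculation, \cite{IL}. Barriers made from the distance function are standard \cite{GT}, and a barrier replaces iteration for bounded data in \cite{HLZ}. Time-dependent levels occur inside De Giorgi's iteration, for instance in \cite{CN}. For elliptic equations, differential inequalities take the place of iteration in \cite{LU,Tilli}. Our contribution is to create the absorption by raising the barrier, and so to obtain the $L^2$--$L^\infty$ estimate for the flux problem in one step. We keep the Strict Degree Condition of \cite{HKP}. The only results used without proof are the Sobolev, Poincar\'e and trace inequalities and the regularity of the distance function.

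Section \ref{prelim} describes the model and proves two elementary lemmas. Section \ref{estimates} contains the extinction argument (Proposition \ref{key}) and the main result (Theorem \ref{main}), which implies every part of \cite[Theorem 3.4]{HKP}. Section \ref{dependence} is a complement that the main result does not need. It sharpens the continuous dependence result \cite[Theorem 4.4]{HKP}, without iteration or higher integrability of the gradient. The other theorems of \cite{HKP} are not revisited. Two facts from calculus are placed in Appendix \ref{aux}.

\section{Preliminaries}\label{prelim}

Let $n\ge2$. The generalized Forchheimer law relates the velocity $u$ to the pressure $p$ through $g(|u|)u=-\nabla p$, where
\[
g(s)=a_0+a_1s^{\alpha_1}+\dots+a_Ns^{\alpha_N},\qquad 0<\alpha_1<\dots<\alpha_N,
\]
with $N\ge1$, all $a_j\ge0$ and $a_0,a_N>0$. Since $sg(s)$ increases from $0$ to $\infty$, the map $u\mapsto g(|u|)u$ is a bijection of $\R^n$. We write its inverse as $X(y)=K(|y|)y$, so that $u=-X(\nabla p)$. Put
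\[
a=\frac{\alpha_N}{1+\alpha_N}\in(0,1),\qquad r=2-a,\qquad r^*=\frac{nr}{n-r}.
\]
Our standing hypothesis is the \textbf{Strict Degree Condition}
\begin{equation}\label{sdc}
a<\frac4{n+2},\quad\text{that is,}\quad r^*>2.\tag{\textbf{SDC}}
\end{equation}
The exponents in our estimates are
\[
\gamma=\frac n{4-a(n+2)},\qquad \mu=\frac2{4-a(n+2)},
\]
and they satisfy
\begin{equation}\label{exps}
1-\frac2{r^*}=\frac1{r\gamma},\qquad 1+a\gamma=r\mu .
\end{equation}

The fluid occupies a bounded connected open set $U\subset\R^n$, whose boundary $\Gamma$ is $C^2$ and has outward normal $\nu$.

\begin{notation}
The letters $c,C$ stand for positive constants that depend only on $n$, $U$ and $g$. We write $\norm{\cdot}_s$ for the norm of $L^s(U)$, or of $L^s(\Gamma)$ in the case of boundary data. Also, $v_+=\max\{v,0\}$ and $Q_T=U\times(0,T)$.
\end{notation}

The first lemma is a form of the monotonicity found in \cite{ABHI}.

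\begin{lemma}\label{monolem}
The map $X$ is $C^1$, its Jacobian matrix is symmetric, and
\begin{equation}\label{DX}
c(1+|y|)^{-a}I\le DX(y)\le C(1+|y|)^{-a}I .
\end{equation}
For vector fields $Y,Z\in L^r(U)$,
\begin{equation}\label{mono}
\int_U\big(X(Y+Z)-X(Y)\big)\cdot Z\,dx\ge\frac{c\,\norm{Z}_r^2}{(1+\norm{Y}_r+\norm{Z}_r)^a}.
\end{equation}
\end{lemma}

\begin{proof}
The map $u\mapsto y=g(|u|)u$ is $C^1$. With $s=|u|$, its Jacobian matrix is symmetric and has eigenvalues $g(s)$ and $g(s)+sg'(s)$. Both are comparable to $(1+s)^{\alpha_N}$, hence to $(1+sg(s))^a=(1+|y|)^a$. Inverting gives \eqref{DX}.

By \eqref{DX}, the integrand in \eqref{mono} is at least $c\,\omega^{-a}|Z|^2$ with $\omega=1+|Y|+|Z|$. For any positive $\omega\in L^r(U)$, H\"older's inequality with exponents $2/r$ and $2/a$ gives
\begin{equation}\label{holder}
\norm{Z}_r^2\le\norm{\omega}_r^a\int_U\omega^{-a}|Z|^2dx,
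\end{equation}
and \eqref{mono} follows.
\end{proof}

For $v\in W^{1,r}(U)$, the Sobolev--Poincar\'e inequality states that $\norm{v}_{r^*}\le C(\norm{\nabla v}_r+\norm{v}_1)$. If $v$ has zero average or compact support, the last term can be dropped, and with the trace theorem we have
\begin{equation}\label{poincare}
\norm{v}_2+\norm{v}_{r^*}+\int_\Gamma|v|\,d\sigma\le C\norm{\nabla v}_r .
\end{equation}

\begin{lemma}[Nash's inequality]\label{nashlem}
For $v\in W^{1,r}(U)$ and $0<\tau\le1$,
\begin{equation}\label{nash}
\norm{v}_2\le C\big(\tau^{1/r}\norm{\nabla v}_r+\tau^{-\gamma}\norm{v}_1\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{exps} and H\"older's inequality,
\[
\norm{v}_2^{1+r\gamma}\le\norm{v}_{r^*}^{r\gamma}\norm{v}_1=\big(\tau^{1/r}\norm{v}_{r^*}\big)^{r\gamma}\big(\tau^{-\gamma}\norm{v}_1\big).
\]
Hence $\norm{v}_2\le\tau^{1/r}\norm{v}_{r^*}+\tau^{-\gamma}\norm{v}_1$. Now use the Sobolev--Poincar\'e inequality and $\tau^{1/r}\le\tau^{-\gamma}$.
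\end{proof}

Finally, $d(x)=\operatorname{dist}(x,\Gamma)$ is $C^2$ on $\{x\in\bar U:d(x)\le\rho\}$ for some $\rho>0$ \cite[Lemma 14.16]{GT}. Thus $h=(\rho-d)_+^3/(3\rho^2)$ satisfies
\begin{equation}\label{h}
h\in C^2(\bar U),\qquad h\ge0,\qquad \nabla h=\nu\ \text{ on }\Gamma .
\end{equation}

\section{Estimates of solutions}\label{estimates}

The initial boundary value problem for the pressure is
\begin{equation}\label{ibvp}
\begin{cases}
p_t=\nabla\cdot X(\nabla p)&\text{in }U\times(0,\infty),\\
-X(\nabla p)\cdot\nu=\psi&\text{on }\Gamma\times(0,\infty),\\
p(\cdot,0)=p_0&\text{in }U,
\end{cases}
\end{equation}
with $\psi\in C([0,\infty),L^\infty(\Gamma))$. As in \cite{HKP}, the estimates are a priori. The solution is taken to be continuous on $\bar U\times[0,\infty)$ and regular enough for the energy identities below, which hold for almost every $t$.

The average of $p$ can drift, because
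\begin{equation}\label{mass}
\ddt\int_Up\,dx=-\int_\Gamma\psi\,d\sigma .
\end{equation}
One therefore estimates $\bar p=p-|U|^{-1}\int_Up\,dx$. The size of the flux is measured by
\[
f(t)=\norm{\psi(t)}_\infty^2+\norm{\psi(t)}_\infty^{\frac{2-a}{1-a}},\qquad
A=\limsup_{t\to\infty}f(t),\qquad \beta=\limsup_{t\to\infty}\,(-f'(t))_+ ,
\]
and by a continuous increasing majorant $M_f$ of $f$. Statements involving $\beta$ presuppose $f\in C^1((0,\infty))$.

\begin{proposition}\label{key}
Let \eqref{sdc} hold, and let $T_0\ge0$, $0<T\le1$ and $F=\sup_{[T_0,T_0+T]}f$. Then
\begin{align}
\norm{\bar p(T_0+T)}_\infty&\le\norm{\bar p(T_0)}_\infty+C(1+F)^{1/r},\label{max}\\
\norm{\bar p(T_0+T)}_\infty&\le CT^{-\gamma}\big(1+\norm{\bar p(T_0)}_2^r+F\big)^\mu.\label{smooth}
\end{align}
\end{proposition}

\begin{proof}
Shift time and add a constant to $p$, so that $T_0=0$ and $p(0)=\bar p(0)$. Set
\[
m=\sup_{[0,T]}\norm{\psi}_\infty,\qquad L=mg(m),\qquad R=1+L+\norm{p(0)}_2 .
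\]
Since $1+\alpha_N=1/(1-a)$, we have $L^r\le C(1+F)$. By \eqref{mass}, $|p-\bar p|\le Cm\le CL$ on $[0,T]$. Moreover, $-p$ solves \eqref{ibvp} with flux $-\psi$. It is therefore enough to bound $p(T)$ from above.

\emph{Step 1: the barrier.} By \eqref{h} and \eqref{DX},
\[
X(L\nabla h)\cdot\nu=m\ \text{ on }\Gamma,\qquad \nabla\cdot X(L\nabla h)\le C_0L\ \text{ in }U.
\]
For constants $k,\lambda\ge0$, let
\[
v=\big(p-k-Lh-C_0Lt-\lambda t\big)_+,\qquad z(t)=\norm{v(t)}_2,\qquad G(t)=\norm{\nabla v(t)}_r .
\]
Then
\begin{align*}
\frac12\ddt z^2+\lambda\norm{v}_1&=\int_U(p_t-C_0L)v\,dx\le\int_Uv\,\nabla\cdot\big(X(\nabla p)-X(L\nabla h)\big)dx\\
&=-\int_\Gamma(\psi+m)v\,d\sigma-\int_U\big(X(\nabla p)-X(L\nabla h)\big)\cdot\nabla v\,dx .
\end{align*}
Here $\psi+m\ge0$. Also, $\nabla p=L\nabla h+\nabla v$ where $v>0$, and $\nabla v=0$ almost everywhere else. So \eqref{mono} gives
\begin{equation}\label{energy}
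\frac12\ddt z^2+\frac{c\,G^2}{(R+G)^a}+\lambda\norm{v}_1\le0 .
\end{equation}
In particular, $z$ is nonincreasing and $z\le z(0)\le R$. If $k=\norm{p(0)}_\infty$ and $\lambda=0$, then $z(0)=0$. Hence $z(T)=0$, which proves \eqref{max}.

\emph{Step 2: extinction.} Now take $k=0$ and $\lambda=R^{1-a}\tau_0^{-1-\gamma}$, where $\tau_0\in(0,1]$ is chosen below. Suppose that $z(T)>0$. For $t\in[0,T]$, define
\[
\tau(t)=\tau_0\big(z(t)/R\big)^{1/(1+\gamma)}\in(0,\tau_0],\qquad\text{so that}\qquad \lambda\tau^\gamma=\frac z{R^a\tau}.
\]
By \eqref{nash}, at each time either $\norm{v}_1\ge cz\tau^\gamma$ or $G\ge cz\tau^{-1/r}$. In the first case, $\lambda\norm{v}_1\ge cz^2/(R^a\tau)$. In the second case, since $G^2/(R+G)^a$ increases with $G$, and since $z\le R$ and $\tau\le1$,
\[
\frac{G^2}{(R+G)^a}\ge\frac{c\,z^2\tau^{-2/r}}{(R\tau^{-1/r})^a}=\frac{cz^2}{R^a\tau}.
\]
In both cases \eqref{energy} yields $z'/z\le-c/(R^a\tau)$. As $z'/z=(1+\gamma)\tau'/\tau$, we conclude that
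\[
\tau'\le-c_1R^{-a}\quad\text{on }(0,T),
\]
with a constant $c_1\in(0,1]$ independent of $\tau_0$. The choice $\tau_0=c_1TR^{-a}$ gives $\tau(T)\le0$, a contradiction. For this choice, therefore, $v(T)=0$, and
\[
p(T)\le CL+\lambda T\le CT^{-\gamma}R^{1+a\gamma}.
\]
By \eqref{exps}, this proves \eqref{smooth}.
\end{proof}

It remains to control $\norm{\bar p}_2$. The following bounds come from \cite[Theorem 4.3]{HI}; we include a direct proof. Put $\theta=\frac{2-a}{2(1-a)}>1$.

\begin{lemma}\label{L2}
Let \eqref{sdc} hold, and let $y(t)=\norm{\bar p(t)}_2^r$.
\begin{itemize}
\item[(i)] For $t\ge0$, $y(t)\le y(0)+C(1+M_f(t))$.
\item[(ii)] If $A<\infty$, then $y(t)\le C(1+A)$ for all large $t$.
\item[(iii)] If $\beta<\infty$, then $y(t)\le C(1+\beta^\theta+f(t))$ for all large $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $E=\norm{\bar p}_2$ and $G=\norm{\nabla p}_r$. Test \eqref{ibvp} with $\bar p$. By \eqref{mono} with $Y=0$, and by \eqref{poincare},
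\[
\frac12\ddt E^2+\frac{c\,G^2}{(1+G)^a}\le-\int_\Gamma\psi\bar p\,d\sigma\le C\norm{\psi}_\infty G .
\]
Since $G^2/(1+G)^a\ge2^{-a}(G^r-1)$, Young's inequality gives
\begin{equation}\label{basic}
\ddt E^2+c\,G^r\le C(1+f).
\end{equation}
Now $y=E^r\le CG^r$ by \eqref{poincare}. If $C_1$ is large, it follows that $EE'\le-cE^r$ wherever $y>C_1(1+f)$. We have $y'=rE^{r-1}E'$ and $E^{2r-2}=y^{1/\theta}$. So, after enlarging $C_1$,
\begin{equation}\label{ode}
y'\le-c_2\,y^{1/\theta}\le-1\qquad\text{wherever }y>C_1(1+f).
\end{equation}
Lemma \ref{descent}, applied to $y$ on $[0,t]$ with threshold $C_1(1+M_f(t))$, gives (i). Applied with threshold $C_1(2+A)$, from a time after which $f\le A+1$, it gives (ii).

For (iii), start from a time after which $f'\ge-(1+\beta)$. Let $\phi=y-C_1f$, and take $C_2\ge C_1$ with $c_2C_2^{1/\theta}\ge C_1+1$. Wherever $\phi>C_2(1+\beta)^\theta$, inequality \eqref{ode} applies and gives
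\[
\phi'\le(C_1-c_2C_2^{1/\theta})(1+\beta)\le-1 .
\]
By Lemma \ref{descent}, $\phi(t)\le C_2(1+\beta)^\theta$ for all large $t$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let \eqref{sdc} hold.
\begin{itemize}
\item[(i)] For every $t>0$,
\begin{align}
\norm{\bar p(t)}_\infty&\le C(1+t^{-\gamma})\big(1+\norm{\bar p_0}_2^{2-a}+M_f(t)\big)^\mu,\label{m1}\\
\norm{\bar p(t)}_\infty&\le\norm{\bar p_0}_\infty+C\big(1+\norm{\bar p_0}_2^{2-a}+M_f(t)\big)^\mu.\label{m2}
\end{align}
\item[(ii)] If $A<\infty$, then
\begin{equation}\label{m3}
\limsup_{t\to\infty}\norm{\bar p(t)}_\infty\le C(1+A)^\mu .
\end{equation}
\item[(iii)] If $\beta<\infty$, then for all large $t$,
\begin{equation}\label{m4}
\norm{\bar p(t)}_\infty\le C\Big(1+\beta^{\frac{2-a}{2(1-a)}}+\norm{\psi(t)}_\infty^{\frac{2-a}{1-a}}\Big)^\mu .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
For $t\le1$, part (i) follows from Proposition \ref{key} with $T_0=0$ and $T=t$, because $1/r\le\mu$. For $t\ge1$, inequality \eqref{smooth} with $T_0=t-1$ and $T=1$ reads
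\[
\norm{\bar p(t)}_\infty\le C\Big(1+y(t-1)+\sup_{[t-1,t]}f\Big)^\mu .
\]
Inserting the three bounds of Lemma \ref{L2} gives (i), (ii) and (iii). In the last case we also use that, for large $t$,
\[
\sup_{[t-1,t]}f\le f(t)+1+\beta\le C\Big(1+\beta^\theta+\norm{\psi(t)}_\infty^{\frac{2-a}{1-a}}\Big).\qedhere
\]
\end{proof}

\begin{remark}
Theorem 3.4 of \cite{HKP} consists of \eqref{m1}--\eqref{m4} with $\gamma$ and $\mu$ replaced by the larger numbers
\[
\frac{n+2}{4-a(n+2)}\qquad\text{and}\qquad\frac4{(2-a)(4-a(n+2))},
\]
with $C\norm{\bar p_0}_\infty$ in place of $\norm{\bar p_0}_\infty$, and with $\sup_{[t-2,t]}\norm{\psi}_\infty$ in place of $\norm{\psi(t)}_\infty$. It therefore follows from Theorem \ref{main}. For the two-term law in dimension three, the pair of exponents drops from $(10/3,16/9)$ to $(2,4/3)$.
\end{remark}

\section{Dependence on initial and boundary data}\label{dependence}

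Let $p_1,p_2$ solve \eqref{ibvp} with fluxes $\psi_1,\psi_2$, and put $P=p_1-p_2$, $\bar P=\bar p_1-\bar p_2$ and $\Psi=\psi_1-\psi_2$. Fix $U'\Subset U$ and $T>0$. Constants may now depend on $U'$, but not on $T$. The difference $P$ solves a linear equation: by \eqref{DX},
\begin{equation}\label{linear}
P_t=\nabla\cdot(B\nabla P),\qquad c\,\omega^{-a}I\le B\le CI,\qquad \omega=1+|\nabla p_1|+|\nabla p_2|,
\end{equation}
where $B=\int_0^1DX(\nabla p_2+s\nabla P)\,ds$ is symmetric. Let $\Lambda=\sup_{[0,T]}\norm{\omega}_r^r$.

\begin{proposition}\label{interior}
Under \eqref{sdc},
\[
\sup_{[0,T]}\norm{P}_{L^\infty(U')}\le\max\Big\{2\norm{P(0)}_\infty,\ C\Lambda^{a\gamma/2}\norm{P}_{L^2(Q_T)}\Big\}.
\]
\end{proposition}

\begin{proof}
Let $q=2+2/(r\gamma)$ and $\delta=1/2-1/q$. Choose $\eta\in C_c^\infty(U)$ with $0\le\eta\le1$ and $\eta=1$ on $U'$. Then $\zeta=\eta^{1/\delta}$ satisfies $|\nabla\zeta|\le C\zeta^{1-\delta}$. Put
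\[
M=\max_{\bar Q_T}\zeta P,\qquad J=\norm{P}_{L^2(Q_T)} .
\]
By the symmetry between $p_1$ and $p_2$, it is enough to bound $M$, and we may suppose $M>2\norm{P(0)}_\infty$.

For $k\ge M/2$, let $v=(\zeta P-k)_+$, and let $s(k)$ be the measure of $\{v>0\}\subset Q_T$. Note that $v(0)=0$. On $\{v>0\}$ we have $0<v/\zeta<P$, so Cauchy's inequality gives
\begin{align*}
B\nabla P\cdot\nabla(\zeta v)&=B(\nabla v-P\nabla\zeta)\cdot\Big(\nabla v+\frac v\zeta\nabla\zeta\Big)\\
&\ge\frac12B\nabla v\cdot\nabla v-CP^2|\nabla\zeta|^2\ge c\,\omega^{-a}|\nabla v|^2-CM^{2-2\delta}P^{2\delta}.
\end{align*}
Test \eqref{linear} with $\zeta v$. By \eqref{holder} and H\"older's inequality,
\[
\sup_{[0,T]}\norm{v}_2^2+\Lambda^{-a/r}\int_0^T\norm{\nabla v}_r^2\,dt\le CM^{2-2\delta}J^{2\delta}s(k)^{1-\delta}.
\]
We interpolate as in \cite[Lemma 2.4]{HKP}. By \eqref{exps} and \eqref{poincare},
\[
\norm{v}_q^q\le\norm{v}_2^{q-2}\norm{v}_{r^*}^2\le C\norm{v}_2^{q-2}\norm{\nabla v}_r^2 .
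\]
Integrating in time, we obtain
\[
\iint_{Q_T}v\,dx\,dt\le\norm{v}_{L^q(Q_T)}\,s(k)^{\frac12+\delta}\le C\Lambda^{\frac a{rq}}M^{1-\delta}J^\delta s(k)^{1+\frac\delta2}.
\]
Lemma \ref{levels} with $k_0=M/2$, and Chebyshev's inequality $s(M/2)\le(2J/M)^2$, now give $M\le C\Lambda^{a/(rq)}M^{1-2\delta}J^{2\delta}$. Since $2\delta q=2/(r\gamma)$, this says that $M\le C\Lambda^{a\gamma/2}J$.
\end{proof}

Assume, as in \cite{HKP}, that $\partial_t\psi_i\in C([0,\infty),L^\infty(\Gamma))$. Define $f_i$ and $\tilde f_i$ by the formula for $f$, with $\psi_i$ and $\partial_t\psi_i$ in place of $\psi$. Set
\begin{align*}
S_1&=(1+T)\sum_{i=1,2}\Big(1+\norm{\bar p_i(0)}_2^2+\sup_{[0,T]}f_i\Big),\\
S_2&=S_1+\sum_{i=1,2}\Big(\norm{\nabla p_i(0)}_r^r+\int_0^T\tilde f_i\,dt\Big),\\
\mathcal D&=\norm{\bar P(0)}_2+\sup_{[0,T]}\norm{\Psi}_\infty .
\end{align*}

\begin{theorem}\label{lipschitz}
Under \eqref{sdc},
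\begin{equation}\label{lip}
\sup_{[0,T]}\norm{\bar P}_{L^\infty(U')}\le2\norm{\bar P(0)}_\infty+C(T+T^2)^{1/2}S_1^{1/2}S_2^{a\gamma/2}\,\mathcal D .
\end{equation}
\end{theorem}

\begin{proof}
We rederive three energy estimates of \cite{HI}. First, integrating \eqref{basic} gives
\begin{equation}\label{intomega}
\int_0^T\norm{\omega}_r^r\,dt\le CS_1 .
\end{equation}

Second, let $\Phi(y)=\int_0^{|y|}K(\xi)\xi\,d\xi$. Then $\nabla\Phi=X$, and $c|y|^r-C\le\Phi(y)\le C|y|^r$ by \eqref{DX}. By \eqref{poincare} and Young's inequality, the quantity $e_i=\int_U\Phi(\nabla p_i)\,dx+\int_\Gamma\psi_i\bar p_i\,d\sigma$ satisfies
\[
c\norm{\nabla p_i}_r^r-C(1+f_i)\le e_i\le C(\norm{\nabla p_i}_r^r+f_i).
\]
Testing \eqref{ibvp} with $\partial_t\bar p_i$ gives
\[
e_i'=-\norm{\partial_t\bar p_i}_2^2+\int_\Gamma\bar p_i\,\partial_t\psi_i\,d\sigma\le\norm{\nabla p_i}_r^r+C\tilde f_i .
\]
Together with \eqref{intomega}, this shows that $\Lambda\le CS_2$.

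Third, test \eqref{linear} with $\bar P$, using $-B\nabla P\cdot\nu=\Psi$ on $\Gamma$. By \eqref{holder} and \eqref{poincare},
\[
\ddt\norm{\bar P}_2^2\le-c\norm{\omega}_r^{-a}\norm{\nabla P}_r^2+C\norm{\Psi}_\infty\norm{\nabla P}_r\le C\norm{\omega}_r^a\norm{\Psi}_\infty^2 .
\]
As $\omega\ge1$ and $a<r$, estimate \eqref{intomega} yields $\sup_{[0,T]}\norm{\bar P}_2\le CS_1^{1/2}\mathcal D$.

Now add a constant to $p_1$ so that $P(0)=\bar P(0)$. By \eqref{mass}, $|P-\bar P|\le CT\mathcal D$ on $[0,T]$. Since $T\le S_1$, both $T\mathcal D$ and $\norm{P}_{L^2(Q_T)}$ are at most $C(T+T^2)^{1/2}S_1^{1/2}\mathcal D$. Proposition \ref{interior} then gives \eqref{lip}.
\end{proof}

\begin{remark}
Theorem 4.4 of \cite{HKP} bounds the left-hand side of \eqref{lip} by
\[
2\norm{\bar P(0)}_\infty+CL_{11}M_{2,T}\big(\mathcal D+\mathcal D^{\gamma_1/(\gamma_1+1)}\big).
\]
We check that \eqref{lip} implies this, using the symbols of that paper. There $\mu_5=q$, $\mu_6=1/(1+r\gamma)$ and $\mu_7/\mu_6=\gamma$. With $\mathcal K=\bar{\mathcal K}_{1,T}^{r/(1-a)}$, the definitions give
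\begin{align*}
L_{11}&\ge(1+A_0)^{1/2}(1+A_0+B_0)^\gamma,& S_1&\le C(1+T)(1+A_0)\mathcal K,\\
M_{2,T}&\ge T^{\mu_{20}}\mathcal K^{\gamma+1/2}\bar{\mathcal K}_{2,T}^\gamma,& S_2&\le C(1+T)(1+A_0+B_0)\mathcal K\bar{\mathcal K}_{2,T}.
\end{align*}
For $T\le1$ we have $\mu_{20}<1/2$. For $T>1$ we have $\mu_{20}=\gamma+1+\frac{2\gamma_4+1}{2(\gamma_1+1)}\ge\gamma+\frac32$, because $2\gamma_4-\gamma_1=4(1-a)/r-\mu_6$ and $\mu_6<1/(r\gamma)\le2(1-a)/r$. In both cases $(T+T^2)^{1/2}S_1^{1/2}S_2^{a\gamma/2}\le CL_{11}M_{2,T}$. Hence that theorem holds even with the term $\mathcal D^{\gamma_1/(\gamma_1+1)}$ deleted.
\end{remark}

\appendix
\section{Auxiliaries}\label{aux}

\begin{lemma}\label{descent}
Let $\phi$ be continuous on $[t_1,t]$, and let $b\in\R$ be a threshold. Suppose that, on the set $\{\phi>b\}$, the function $\phi$ is locally absolutely continuous with $\phi'\le-1$. Then $\phi(t)\le\max\{b,\ \phi(t_1)-(t-t_1)\}$.
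\end{lemma}

\begin{proof}
If $\phi(t)>b$, take the least $s\in[t_1,t]$ such that $\phi>b$ on $(s,t]$. Then $\phi(s)\ge\phi(t)+(t-s)>b$, and continuity forces $s=t_1$.
\end{proof}

The last lemma is classical, see \cite[Chapter 2, Lemma 5.1]{LU}. It is used only in section \ref{dependence}.

\begin{lemma}\label{levels}
Let $w\in C(\bar Q_T)$ have maximum $M>k_0$, and let $s(k)=|\{w>k\}|$. Suppose that, for some $H,\varepsilon>0$,
\[
Y(k):=\iint_{Q_T}(w-k)_+\,dx\,dt\le Hs(k)^{1+\varepsilon}\qquad\text{for }k\ge k_0 .
\]
Then $M-k_0\le(1+1/\varepsilon)Hs(k_0)^\varepsilon$.
\end{lemma}

\begin{proof}
On $[k_0,M)$ the function $Y$ is Lipschitz and positive, and $Y'=-s\le-(Y/H)^{1/(1+\varepsilon)}$ almost everywhere. Integration gives
\[
M-k_0\le(1+1/\varepsilon)H^{\frac1{1+\varepsilon}}Y(k_0)^{\frac\varepsilon{1+\varepsilon}}\le(1+1/\varepsilon)Hs(k_0)^\varepsilon.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

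\bibitem{ADS} S. N. Antontsev, J. I. D\'iaz and S. Shmarev, \emph{Energy Methods for Free Boundary Problems}, Birkh\"auser, Boston, 2002.

\bibitem{ABHI} E. Aulisa, L. Bloshanskaya, L. Hoang and A. Ibragimov, Analysis of generalized Forchheimer flows of compressible fluids in porous media, \emph{J. Math. Phys.} 50 (2009), 103102.

\bibitem{BG} M. Bonforte and G. Grillo, Super and ultracontractive bounds for doubly nonlinear evolution equations, \emph{Rev. Mat. Iberoamericana} 22 (2006), 111--129.

\bibitem{CN} S. Ciani and K. Nakamura, Nonlocal parabolic De Giorgi classes, arXiv:2508.16247.

\bibitem{CH} T. Coulhon and D. Hauer, Regularisation effects of nonlinear semigroups, arXiv:1604.08737.

\bibitem{DG} E. De Giorgi, Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari, \emph{Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat.} (3) 3 (1957), 25--43.

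\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{HLZ} X. Hao, Y. Li and Z. Zhao, Regularity for solutions to inhomogeneous degenerate parabolic $p$-Laplace equations, arXiv:2610.01724.

\bibitem{HI} L. Hoang and A. Ibragimov, Qualitative study of generalized Forchheimer flows with the flux boundary condition, \emph{Adv. Differential Equations} 17 (2012), 511--556.

\bibitem{HK1} L. T. Hoang and T. T. Kieu, Interior estimates for generalized Forchheimer flows of slightly compressible fluids, arXiv:1404.6517.

\bibitem{HK2} L. Hoang and T. Kieu, Global estimates for generalized Forchheimer flows of slightly compressible fluids, arXiv:1502.04732.

\bibitem{HKP} L. T. Hoang, T. T. Kieu and T. V. Phan, Properties of generalized Forchheimer flows in porous media, arXiv:1405.6964.

\bibitem{IL} R. Iagar and Ph. Lauren\c{c}ot, Optimal extinction rates for the fast diffusion equation with strong absorption, arXiv:1711.07237.

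\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations}, Academic Press, New York, 1968.

\bibitem{Nash} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem{Porzio} M. M. Porzio, On decay estimates, \emph{J. Evol. Equ.} 9 (2009), 561--591.

\bibitem{Tilli} P. Tilli, Remarks on the H\"older continuity of solutions to elliptic equations in divergence form, \emph{Calc. Var. Partial Differential Equations} 25 (2006), 395--401.

\end{thebibliography}

\end{document}
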